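\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\VCyc}{{\mathcal{V}cyc}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}

\title[A short proof of the FJC for groups with a convex bicombing]{A short proof of the Farrell--Jones conjecture for groups with a convex bicombing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
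We give a short proof of the theorem of Kasprowski and R\"uping that the Farrell--Jones conjecture with finite wreath products holds for a class of groups defined by bicombings, which includes hyperbolic and CAT(0)-groups. Transfer reducibility is verified directly, using only classical topology. In particular, no existence theorem for long and thin covers is assumed.
\end{abstract}
\maketitle

\section{Introduction}
A group $G$ satisfies the Farrell--Jones conjecture if, for every additive $G$-category $\cala$ (with involution in the case of $L$-theory), both assembly maps
\[H^G_*(E_\VCyc G;\mathbf K_\cala)\to K_*(\cala[G]),\qquad
H^G_*(E_\VCyc G;\mathbf L^{\langle-\infty\rangle}_\cala)\to L^{\langle-\infty\rangle}_*(\cala[G])\]
are bijective. It satisfies the conjecture \emph{with finite wreath products} if this is true of $G\wr F$ for all finite groups $F$, see \cite[Definition~2.15]{Weg15}.

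This note contains a simpler proof of the following result of Kasprowski and R\"uping \cite[Theorem~6.1]{KR17a}. Their hypotheses, which we keep unchanged, are spelled out in Assumption~\ref{ass}.

\begin{thm}\label{thm:intro}
Let $G$ act properly, cocompactly and isometrically on a finite-dimensional proper metric space that carries a bicombing as in Assumption~\ref{ass}. Then $G$ satisfies the Farrell--Jones conjecture with finite wreath products.
\end{thm}

The theorem applies to CAT(0)-groups and, by Descombes and Lang \cite{DL15}, to hyperbolic groups. These cases go back to Bartels, L\"uck, Reich and Wegner \cite{BLR08a,BLR08b,BL12a,BL12b,Weg12}. Further examples are given in \cite[Sections~2 and~3]{KR17a}.

The proof in \cite{KR17a} constructs a flow space, bounds its dimension, establishes flow estimates and then appeals to \cite{KR17b}. That paper constructs long and thin covers of flow spaces, using flow boxes and an induction over their boundaries, with two further constructions for the points of short $G$-period. The outcome is that $G$ is strongly transfer reducible, and a general criterion from controlled algebra gives the conjecture. We end with that criterion as well, in the form of Theorem~\ref{thm:criterion}, but we prove all of the geometric input here. The savings come from three changes.
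\begin{enumerate}
\item Only bi-infinite lines are covered. The flow on them has a global cross-section, so their orbit space $L$ is metrizable and finite-dimensional. No dimension bound is needed for paths that stop.
\item We split $L$ into finitely many $G$-invariant zero-dimensional subsets before choosing any cover. On each of them the cover comes from one greedy formula with clopen sets. There are no boxes, no boundaries to follow through the construction and no special treatment of periodic lines.
\item Paths are parametrized from their endpoint. The retractions in the homotopy action then shift time exactly, and a change of starting point disappears in the limit. A compactness argument replaces the flow estimates.
\end{enumerate}

The work closest to (2) is that of Bartels on coarse flow spaces \cite{Bar17}. The greedy formula and the packing argument are taken from there. The introduction of that paper sketches them for hyperbolic groups with zero-dimensional boundary, and the general result \cite[Theorem~1.1]{Bar17} is proved by an induction that carries the boundaries along. Our observation is that the zero-dimensional case is enough. The packing method for long covers is due to Bartels and Sauer, see \cite{Bar17,KR17b}, and in symbolic dynamics the same greedy choice proves Krieger's marker lemma \cite[Lemma~2]{Kri82}. The homotopy action on a large ball, and the idea of examining paths near their far end, are those of \cite{BL12b,Weg12,KR17a}; they derive from the focal transfer of Farrell and Jones.

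Section~\ref{sec:bicomb} fixes the setting. Sections~\ref{sec:lines}, \ref{sec:covers} and~\ref{sec:trans} carry out (1), (2) and (3), and Section~\ref{sec:main} deduces the theorem.

\section{Bicombings}\label{sec:bicomb}
The following is \cite[Assumption~2.6]{KR17a}. It is in force throughout.

\begin{assumption}\label{ass}
The group $G$ acts properly, cocompactly and isometrically on a proper metric space $(X,d)$ of finite covering dimension. There is a continuous map $X\times X\times[0,1]\to X$, $(x,y,t)\mapsto\gamma_{x,y}(t)$, such that $\gamma_{x,y}$ is a constant-speed path from $x$ to $y$ of finite length $l(x,y)$, and the following hold.
\begin{enumerate}
\item The paths $\gamma_{x,x}$ are constant, and $g\gamma_{x,y}=\gamma_{gx,gy}$ for $g\in G$.
\item (Consistency) For $0\le s<s'\le1$ and $\theta\in[0,1]$,
\[\gamma_{\gamma_{x,y}(s),\gamma_{x,y}(s')}(\theta)=\gamma_{x,y}((1-\theta)s+\theta s').\]
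\item ($A$-convexity) There is a continuous $A\colon[0,1]\times[0,\infty)^2\to[0,\infty)$ with $A(1,s,0)=A(0,0,s)=0$ for all $s$ and
\[d(\gamma_{x,y}(t),\gamma_{x',y'}(t))\le A(t,d(x,x'),d(y,y')).\]
\item There is a continuous $f\colon[0,\infty)\to[0,\infty)$ with $f(0)=0$ and
\[|l(x,y)-l(x',y')|\le f(d(x,x')+d(y,y')).\]
\end{enumerate}
\end{assumption}

Replacing $f(r)$ by $\max_{[0,r]}f$, we take $f$ to be non-decreasing. Note that $l$ is continuous, that $d\le l$ and that $G$ is countable. We do not assume that $l$ is symmetric. Fix a point $o\in X$ and an open ball $B$ around $o$ with $GB=X$, and put
\[E\coloneqq\{g\in G\mid d(B,gB)\le1\}.\]
This set is finite, symmetric and contains $1$.

Let $\Lip_1(X)$ be the space of $1$-Lipschitz maps $\bbR\to X$, with the $G$-invariant metric
\[D(c,c')\coloneqq\sup_{t\in\bbR}e^{-|t|}d(c(t),c'(t)).\]
Convergence in this metric is pointwise convergence. By the Arzel\`a--Ascoli theorem $\{c\mid c(0)\in K\}$ is compact for compact $K\subseteq X$, so $\Lip_1(X)$ is $\sigma$-compact and separable. The flow $\Phi_sc\coloneqq c(\,\cdot+s)$ is continuous and commutes with $G$.

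\begin{defi}
A map $c\in\Lip_1(X)$ \emph{follows $\gamma$} on an interval $I$ if for all $a\le b$ in $I$ and all $\theta\in[0,1]$
\[l(c(a),c(b))=b-a\quad\text{and}\quad\gamma_{c(a),c(b)}(\theta)=c((1-\theta)a+\theta b).\]
\end{defi}

For fixed $I$ this is a closed condition on $c$. For $x,y\in X$ let $\eta_{x,y}\in\Lip_1(X)$ be the chosen path, run at unit speed so as to \emph{arrive} at time $0$:
\[\eta_{x,y}(t)\coloneqq\begin{cases}x&t\le-l(x,y),\\ \gamma_{x,y}(1+t/l(x,y))&-l(x,y)<t<0,\\ y&t\ge0.\end{cases}\]
The map $(x,y)\mapsto\eta_{x,y}$ is equivariant and continuous; at the diagonal, continuity follows from $d(\eta_{x,y}(t),y)\le l(x,y)$. By consistency $\eta_{x,y}$ follows $\gamma$ on $[-l(x,y),0]$. In particular, if $0\le u\le l(x,y)$ and $y'=\eta_{x,y}(-u)$, then
\begin{equation}\label{eq:shift}
l(x,y')=l(x,y)-u\quad\text{and}\quad\eta_{x,y'}(t)=\eta_{x,y}(t-u)\text{ for all }t\le0.
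\end{equation}
Convexity enters only through the next lemma.

\begin{lemma}\label{lem:convex}
For all $\beta,\varepsilon>0$ there is $\delta>0$ with the following property. If $d(x,x')\le\beta$ and $0\le w<\min\{\delta\, l(x,y),l(x',y)\}$, then $d(\eta_{x,y}(-w),\eta_{x',y}(-w))\le\varepsilon$.
\end{lemma}
\begin{proof}
Take $\delta\le1$ and put $\theta\coloneqq w/l(x,y)<\delta$. Then $\gamma_{x,y}(1-\theta)=\eta_{x,y}(-w)$ and $\gamma_{x',y}(1-\theta)=\eta_{x',y}(-\theta\, l(x',y))$. Since $|w-\theta\, l(x',y)|\le\theta f(\beta)$, the distance in question is at most $A(1-\theta,d(x,x'),0)+\theta f(\beta)$. As $\theta\to0$ this tends to $0$, uniformly in $d(x,x')\in[0,\beta]$.
\end{proof}

\section{The space of lines}\label{sec:lines}
\begin{defi}
A \emph{line} is an element of $\Lip_1(X)$ that follows $\gamma$ on $\bbR$. The lines form a closed $(G\times\bbR)$-invariant subspace $\Lambda$. Let $\pi\colon\Lambda\to L\coloneqq\Lambda/\bbR$ be the quotient by the flow. It is an open $G$-map.
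\end{defi}

We use the following classical facts about separable metrizable spaces, all in \cite[Chapter~1]{Eng78}. The empty space is the only one of dimension $-1$.
\begin{enumerate}
\item[(D1)] A space of dimension at most $r\ge0$ has a countable base of open sets whose boundaries have dimension at most $r-1$.
\item[(D2)] Dimension is monotone under inclusion and subadditive under products of non-empty spaces. A countable union of closed subsets of dimension at most $r$ has dimension at most $r$.
\item[(D3)] A compact metric space has dimension at most $r$ if, for every $\varepsilon>0$, it has a continuous map to a space of dimension at most $r$ with all fibers of diameter less than $\varepsilon$.
\item[(D4)] A space of dimension at most $r$ embeds in $\bbR^{2r+1}$.
\end{enumerate}

\begin{lemma}\label{lem:L}
The space $L$ is separable and metrizable, and $\dim L\le2\dim X$. The stabilizer $G_\ell$ of every $\ell\in L$ is virtually cyclic.
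\end{lemma}
\begin{proof}
Two lines with the same image under $c\mapsto(c(-k),c(k))\in X\times X$ agree on $[-k,k]$. Their distance is therefore at most $\sup_{s\ge0}2se^{-k-s}\le e^{-k}$. By (D2) and (D3), compact subsets of $\Lambda$ have dimension at most $2\dim X$. So has $\Lambda$, being $\sigma$-compact.

We embed $L$ in $\Lambda$ by the usual averaging argument for proper actions. Put $\varphi(x)\coloneqq\exp(-l(o,x)-l(x,o))$. If $c$ is a line with $d(o,c(0))\le r$, then $l(o,c(t))\ge t-f(r)$ for $t\ge0$ and $l(c(t),o)\ge|t|-f(r)$ for $t\le0$. Thus $0<\varphi(c(t))\le e^{f(r)-|t|}$, and by dominated convergence
\[b(c)\coloneqq\frac{\int_\bbR t\,\varphi(c(t))\,dt}{\int_\bbR\varphi(c(t))\,dt}\]
is continuous on $\Lambda$. It satisfies $b(\Phi_sc)=b(c)-s$. Hence the flow on $\Lambda$ is free, and $c\mapsto\Phi_{b(c)}c$ induces a continuous section of $\pi$. A continuous section is an embedding, so the first sentence follows.

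For $\ell=\pi(c)$ the equation $gc=\Phi_{\tau(g)}c$ defines a homomorphism $\tau\colon G_\ell\to\bbR$. Since $d(c(0),gc(0))\le|\tau(g)|$, the set $\tau^{-1}([-1,1])$ is finite. So $\tau$ has finite kernel and discrete image.
\end{proof}

The next lemma is the classical decomposition theorem, with translates added to its proof.

\begin{lemma}\label{lem:decomp}
The space $L$ is a union of $2\dim X+1$ subspaces, each of which is $G$-invariant and has a base of relatively clopen sets.
\end{lemma}
\begin{proof}
We show by induction that a $G$-invariant subspace $Y\subseteq L$ of dimension at most $r$ is a union of $r+1$ such subspaces. For $r=-1$ there is nothing to prove. Otherwise take a base $(O_i)$ of $Y$ as in (D1), and let $Y'\coloneqq\bigcup_{i}\bigcup_{g\in G}g\,\partial_YO_i$. This is invariant, and $\dim Y'\le r-1$ by (D2), so the induction hypothesis applies to it. The sets $O_i\setminus Y'$ are a base of clopen sets of the invariant subspace $Y\setminus Y'$.
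\end{proof}

\section{Long covers}\label{sec:covers}
\begin{defi}
An \emph{$m$-family} in a $G$-space is a family $(U_i)_{i\in I}$ of open subsets, indexed by a $G$-set $I$ with virtually cyclic stabilizers, such that $gU_i=U_{gi}$ and every point lies in $U_i$ for at most $m$ indices $i$.
\end{defi}

The preimage of an $m$-family under a continuous $G$-map is an $m$-family. An $m$-family and an $m'$-family together form an $(m+m')$-family. In this section we prove:

\begin{prop}\label{prop:long}
There is $m\in\bbN$ such that for every integer $\alpha\ge1$ there is an $m$-family $\calu$ in $\Lip_1(X)$ with the following property. For every line $c$, some member of $\calu$ contains $\Phi_{[-\alpha,\alpha]}c$.
\end{prop}

We first compare time along a line with word length. Fix an integer $\kappa\ge f(2\diam B+1)$, and let $E^\alpha$ be the set of products of $\alpha$ elements of $E$.

\begin{lemma}\label{lem:compare}
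Let $c$ be a line with $c(s)\in gB$ and $c(t)\in hB$. For every integer $\alpha\ge1$,
\[|s-t|\le\alpha\quad\Longrightarrow\quad g^{-1}h\in E^\alpha\quad\Longrightarrow\quad|s-t|\le\kappa\alpha.\]
\end{lemma}
\begin{proof}
As $E$ is symmetric, we may assume $s\le t$. For the first implication, cut $[s,t]$ into $\alpha$ equal parts and choose translates of $B$ containing the images of the division points, beginning with $gB$ and ending with $hB$. Consecutive translates have distance at most $1$.

If $g^{-1}h\in E^\alpha$, there are points $c(s)=x_0,\dots,x_\alpha=c(t)$ with $d(x_i,x_{i+1})\le2\diam B+1$. Then $l(x_0,x_{i+1})\le l(x_0,x_i)+\kappa$, so $t-s=l(x_0,x_\alpha)\le\kappa\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Let $Z\subseteq L$ be one of the subspaces from Lemma~\ref{lem:decomp} and let $Y\coloneqq\pi^{-1}(Z)$. We construct a $(2\kappa+2)$-family that has the required property for all $c\in Y$. The proposition then follows with $m=(2\dim X+1)(2\kappa+2)$.

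Let $O\coloneqq\pi(\{c\in\Lambda\mid c(0)\in B\})$ be the open subset of $L$ given by the lines that meet $B$. Since $E^\alpha$ is finite and $L$ is Hausdorff, every $\ell\in Z\cap O$ lies in a clopen subset $C$ of $Z$ with $C\subseteq O$ and $gC\cap C=\emptyset$ for all $g\in E^\alpha\setminus G_\ell$. Countably many such sets $C_1,C_2,\dots$ cover $Z\cap O$. Let $G_1,G_2,\dots$ be the corresponding groups $G_\ell$, which are virtually cyclic by Lemma~\ref{lem:L}. Define recursively
\[M_i\coloneqq C_i\setminus\bigcup_{j<i}E^\alpha M_j.\]
Only finitely many clopen sets are removed in each step, so $M_i$ is clopen in $Z$. We have
\begin{gather}
Z\cap O\subseteq\bigcup_iE^\alpha M_i,\label{eq:dense}\\
gM_i\cap hM_j\ne\emptyset\text{ and }g^{-1}h\in E^\alpha\quad\Longrightarrow\quad i=j\text{ and }gG_i=hG_i.\label{eq:sep}
\end{gather}
Indeed, \eqref{eq:dense} holds because $C_i\subseteq\bigcup_{j\le i}E^\alpha M_j$. In \eqref{eq:sep}, the recursion and the symmetry of $E^\alpha$ exclude $i\ne j$, and then $g^{-1}h\in G_i$ by the choice of $C_i$.

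Let $I\coloneqq\coprod_iG/G_i$. Say that $c\in Y$ \emph{carries the label $\lambda\in G/G_i$ at time $t$} if there is $g\in\lambda$ with $\pi(c)\in gM_i$ and $c(t)\in gB$. For $\lambda\in I$ put
\[V_\lambda\coloneqq\{c\in Y\mid c\text{ carries }\lambda\text{ at some time }t\text{ with }|t|\le(\kappa+1)\alpha\}.\]
These sets are open in $Y$, and $gV_\lambda=V_{g\lambda}$. By Lemma~\ref{lem:compare} and \eqref{eq:sep}, times at which a line carries different labels are more than $\alpha$ apart. Hence $(V_\lambda)_{\lambda\in I}$ is a $(2\kappa+2)$-family in $Y$.

Given $c\in Y$, choose $h$ with $c(0)\in hB$. Applying \eqref{eq:dense} to $h^{-1}\pi(c)$, we find $i$ and $g\in hE^\alpha$ with $\pi(c)\in gM_i$. As $M_i\subseteq O$, there is $t$ with $c(t)\in gB$, and $|t|\le\kappa\alpha$ by Lemma~\ref{lem:compare}. So $\Phi_sc$ carries $\lambda=gG_i$ at time $t-s$, and $\Phi_{[-\alpha,\alpha]}c\subseteq V_\lambda$.

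Finally we extend these sets to open subsets of $\Lip_1(X)$ by Kuratowski's formula
\[U_\lambda\coloneqq\{c\in\Lip_1(X)\mid D(c,Y)<D(c,Y\setminus V_\lambda)\},\]
where $D(c,\emptyset)=\infty$. Then $V_\lambda\subseteq U_\lambda$ and $gU_\lambda=U_{g\lambda}$. If $c\in U_{\lambda_1}\cap\dots\cap U_{\lambda_r}$, there is $c'\in Y$ with $D(c,c')<\min_jD(c,Y\setminus V_{\lambda_j})$, and this $c'$ lies in $V_{\lambda_1}\cap\dots\cap V_{\lambda_r}$. So $(U_\lambda)_{\lambda\in I}$ is again a $(2\kappa+2)$-family.
\end{proof}

\section{Contracting transfers}\label{sec:trans}
The homotopy action used below changes a chosen path in two ways. It moves the starting point, and it shortens a path that is longer than a given bound $R$.

\begin{defi}\label{def:move}
Two elements of $X\times X$ \emph{differ by a $(\beta,R)$-move} if they are, in either order,
\begin{enumerate}
\item $(x,y)$ and $(x',y)$ with $d(x,x')\le\beta$, or
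\item $(x,y)$ and $(x,\eta_{x,y}(-u))$ with $0\le u\le\min\{\beta,l(x,y)-R\}$.
\end{enumerate}
Let $N^q_{\beta,R}(p)$ be the set of pairs that can be reached from $p\in X\times X$ by at most $q$ such moves.
\end{defi}

This notion is invariant under the diagonal $G$-action. A move changes $l$ by at most $\beta+f(\beta)$, and both pairs in a move of type (2) satisfy $l\ge R$. Our aim is the following statement.

\begin{prop}\label{prop:moves}
There is $m'\in\bbN$ such that for all integers $\beta,q\ge1$ there are $R>0$ and an $m'$-family $\calw$ in $X\times X$ such that every set $N^q_{\beta,R}(p)$ is contained in a member of $\calw$.
\end{prop}

For $\nu\in\bbN$ consider the continuous $G$-map
\[J_\nu\colon X\times X\to\Lip_1(X),\qquad J_\nu(x,y)\coloneqq\Phi_{-\nu}\eta_{x,y}.\]

\begin{lemma}\label{lem:limit}
Let $\nu$ run through an infinite subset of $\bbN$. Suppose that $p_\nu$ and $p'_\nu$ differ by a $(\beta,\nu^2)$-move, that $l(p_\nu)/\nu\to\infty$ and that $J_\nu(p_\nu)\to c$. Then a subsequence of $J_\nu(p'_\nu)$ converges to a point of $\Phi_{[-\beta,\beta]}c$.
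\end{lemma}
\begin{proof}
We claim that there are $\tau_\nu\in[-\beta,\beta]$ such that for every fixed $t\in\bbR$
\[d\big(J_\nu(p'_\nu)(t),\,J_\nu(p_\nu)(t+\tau_\nu)\big)\to0.\]
For moves of type (1) take $\tau_\nu=0$ and apply Lemma~\ref{lem:convex} with $w=\nu-t$. For moves of type (2) take $\tau_\nu=l(p'_\nu)-l(p_\nu)$; by \eqref{eq:shift} the distance is zero once $\nu\ge t+\beta$. Now pass to a subsequence along which $\tau_\nu$ converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moves}]
Let $m$ and $\calu$ be given by Proposition~\ref{prop:long} for $\alpha=q\beta$, and put $m'\coloneqq m+|E|$. Let $\calw_\nu$ consist of the sets $J_\nu^{-1}(U)$ for $U$ in $\calu$ and the sets $X\times gB$, indexed by $g\in G$. This is an $m'$-family. We show that $R=\nu^2$ and $\calw=\calw_\nu$ work for some $\nu\ge1$.

If not, choose for every $\nu$ a pair $p_\nu$ such that $N_\nu\coloneqq N^q_{\beta,\nu^2}(p_\nu)$ lies in no member of $\calw_\nu$. In particular $N_\nu$ lies in no $X\times gB$, so some chain of at most $q$ moves starting at $p_\nu$ contains a move of type (2). Therefore
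\[l(p_\nu)\ge\nu^2-q(\beta+f(\beta)).\]
After translating $p_\nu$ we may assume $J_\nu(p_\nu)(0)\in B$, and after passing to a subsequence we have $J_\nu(p_\nu)\to c$. The map $J_\nu(p_\nu)$ follows $\gamma$ on $[\nu-l(p_\nu),\nu]$, and every bounded interval is eventually contained in these intervals. So $c$ is a line. Choose $U$ in $\calu$ containing $\Phi_{[-\alpha,\alpha]}c$.

By assumption there is $p'_\nu\in N_\nu$ with $J_\nu(p'_\nu)\notin U$. Join $p_\nu$ to $p'_\nu$ by a chain of exactly $q$ moves, some possibly trivial. Along these chains $l/\nu\to\infty$, so we can apply Lemma~\ref{lem:limit} $q$ times. It shows that a subsequence of $J_\nu(p'_\nu)$ converges to a point of $\Phi_{[-q\beta,q\beta]}c\subseteq U$. This is impossible, since $U$ is open.
\end{proof}

As in \cite{KR17a}, the transfer space is $P_R\coloneqq\{y\in X\mid l(o,y)\le R\}$. Put
\[u(y)\coloneqq\max\{0,l(o,y)-R\},\qquad H_t(y)\coloneqq\eta_{o,y}(-(1-t)u(y))\quad\text{for }t\in[0,1].\]

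\begin{lemma}\label{lem:ball}
The homotopy $H$ is a deformation retraction of $X$ onto $P_R$ with $H_1=\id$ and $H_t\circ H_{t'}=H_{tt'}$. The space $P_R$ is compact, contractible and a retract of a finite simplicial complex of dimension $2\dim X+1$.
\end{lemma}
\begin{proof}
Clearly $H$ is continuous, $H_1=\id$, and each $H_t$ fixes $P_R$ pointwise. By \eqref{eq:shift} we have $u(H_{t'}(y))=t'u(y)$. This gives $H_0(X)=P_R$ and, using \eqref{eq:shift} again,
\[H_t(H_{t'}(y))=\eta_{o,y}\big(-(1-t)t'u(y)-(1-t')u(y)\big)=H_{tt'}(y).\]
The set $P_R$ is closed and bounded, hence compact. For any $y\in P_R$ the homotopy $(z,t)\mapsto H_0(\gamma_{z,y}(t))$ contracts $P_R$ to $y$ and keeps $y$ fixed. Thus $P_R$ is contractible, and every neighborhood of $y$ contains a smaller one that contracts within it. A compact subset of Euclidean space with this local property is a retract of a neighborhood \cite[Theorem~A.7]{Hat02}. Embed $P_R$ in $\bbR^{2\dim X+1}$ by (D4), and restrict such a retraction to the union of the cubes of a fine grid that meet $P_R$.
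\end{proof}

\section{The main theorem}\label{sec:main}
We recall the criterion from controlled algebra, in the special case that we need. Let $H$ be a deformation retraction of a $G$-space onto a subspace $P$ with $H_1=\id$ and $H_t\circ H_{t'}=H_{tt'}$. The maps
\begin{equation}\label{eq:action}
H_0\circ g_k\circ H_{t_k}\circ g_{k-1}\circ\dots\circ H_{t_1}\circ g_0\colon P\to P
\end{equation}
form a strong homotopy action of $G$ on $P$ \cite[Remark~2.2]{Weg12}. For $S\subseteq G$ and $k\in\bbN$, let $F_a(S,k)$ be the set of maps \eqref{eq:action} with $g_i\in S$, $t_i\in[0,1]$ and $g_k\cdots g_0=a$. Call $(g,z),(g',z')\in G\times P$ \emph{adjacent} if
\[(ga^{-1},\psi(z))=(g'b^{-1},\psi'(z'))\]
for some $a,b\in S$, $\psi\in F_a(S,k)$ and $\psi'\in F_b(S,k)$. Let $S^n_k(g,z)$ be the set of points reached from $(g,z)$ by passing $n$ times to an adjacent point. The group $G$ acts on $G\times P$ by left multiplication on the first factor.

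\begin{thm}[{\cite[Theorem~5.1]{BLRR14}, \cite[Proposition~2.20]{Weg15}}]\label{thm:criterion}
A group $G$ satisfies the Farrell--Jones conjecture with finite wreath products if there is $N\in\bbN$ with the following property. For every finite symmetric $S\subseteq G$ containing $1$ and all $k,n\in\bbN$ there are $P$ and $H$ as above and a $G$-invariant open cover of $G\times P$ such that
\begin{enumerate}
\item $P$ is a compact contractible metric space and a retract of a finite simplicial complex of dimension at most $N$;
\item the cover has dimension at most $N$, and the setwise stabilizer of each member is virtually cyclic;
\item every $S^n_k(g,z)$ is contained in a member of the cover.
\end{enumerate}
\end{thm}

In the terminology of \cite[Definition~2.12]{Weg15}, condition (1) makes $P$ controlled $N$-dominated, so that $G$ is almost strongly transfer reducible over $\VCyc$. The cited proposition applies because virtually cyclic groups satisfy the conjecture with finite wreath products \cite[Proposition~2.17 and Example~2.18]{Weg15}.

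\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $N\coloneqq\max\{m',2\dim X+1\}$, with $m'$ from Proposition~\ref{prop:moves}. Given $S$, $k$ and $n$, put $\sigma\coloneqq\max_{s\in S}d(o,so)$ and choose positive integers
\[\beta\ge\max\{\sigma,(k+1)f(\sigma)\},\qquad q\ge4n(k+1).\]
Take $R$ and $\calw$ from Proposition~\ref{prop:moves}, and $P=P_R$ and $H$ from Lemma~\ref{lem:ball}. That lemma gives condition (1) of Theorem~\ref{thm:criterion}. Define
\[\iota\colon G\times X\to X\times X,\qquad\iota(g,z)\coloneqq(go,gz).\]

Let $(g,z)\in G\times P_R$ and $\psi\in F_a(S,k)$. By \eqref{eq:action} we pass from $(g,z)$ to $(ga^{-1},\psi(z))$ by $k+1$ steps $(h,y)\mapsto(hs^{-1},sy)$ with $s\in S$, alternating with $k+1$ steps $(h,y)\mapsto(h,H_t(y))$. Under $\iota$, a step of the first kind is a $(\beta,R)$-move of type (1) that increases $l$ by at most $f(\sigma)$. A step of the second kind does not increase $l$. Since $l(\iota(g,z))\le R$, we have $l\le R+\beta$ throughout. Hence every step of the second kind is trivial or a $(\beta,R)$-move of type (2). The images of adjacent points are therefore at most $4(k+1)$ moves apart, and
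\[\iota(S^n_k(g,z))\subseteq N^q_{\beta,R}(\iota(g,z)).\]

Let $(W_i)_{i\in I}$ be the preimage of $\calw$ under the $G$-map $\iota|_{G\times P_R}$. Its non-empty members form a $G$-invariant open cover of dimension less than $m'$, and this cover satisfies (3). The setwise stabilizer of a non-empty $W_i$ permutes the at most $m'$ indices $j$ with $W_j=W_i$. So it contains the stabilizer of $i$ with finite index and is virtually cyclic. This proves (2), and Theorem~\ref{thm:criterion} applies.
\end{proof}

\end{document}
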